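\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{asm}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\norme}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\gs}[1]{|#1|_{\rm g}}
\newcommand{\Gh}{\Gamma_h}
\newcommand{\Omh}{\Omega_h}
\newcommand{\nh}{\V n_h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\mP}{\mathbb P}
\newcommand{\mR}{\mathbb R}
\newcommand{\kbar}{\overline\kappa}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\begin{center}
{\Large\bf A Symmetric Boundary Value Correction of Arbitrary Order\\[4pt]
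without Cut Cells for Robin, Neumann and\\[4pt] Interface Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\rule[2mm]{\textwidth}{.1pt}

\noindent{\bf Abstract.} We construct a boundary value correction for Robin,
Neumann, Dirichlet and interface conditions that needs no cut cells. It is
symmetric, coercive and of optimal order for every polynomial degree $p$, on
Lipschitz domains in two and three dimensions. The surrogate boundary may
consist of mesh faces at distance $O(h)$ from the exact one. No smallness is
required of the ratio between this distance and $h$, or of the angle between
the normals, and the map onto the exact boundary may fold or collapse faces.

The correction integrates Taylor expansions along the transfer segments with
signed Jacobians. Overlaps then cancel up to terms that a ghost penalty
controls.

We prove a quasi-optimal energy estimate that is uniform in the Robin
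coefficient. For regular solutions the orders are $p$ in energy, $p+1$ in
$L^2$ and $2p$ for functionals. For interfaces, the flux error is bounded
independently of the contrast and of the bonding stiffness. On piecewise
smooth domains, including those with edges and corners, a fixed number of
boundary points per face is enough to retain these orders.

\noindent\rule[2mm]{\textwidth}{.1pt}

\section{Introduction.}

Boundary value correction allows a finite element method to compute on a
polytope $\Omh$ and still converge at high order to the solution on a curved
domain $\Omega$. Following Bramble, Dupont and Thom\'ee \cite{BDT72}, the
boundary condition is carried from $\Gamma=\p\Omega$ to $\Gh=\p\Omh$ by a
Taylor expansion. The idea is most useful when $\Omh$ is a union of elements
of a background mesh, as in the shifted boundary method of Main and Scovazzi
\cite{MS18}, because then nothing has to be fitted or cut. In that case the
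distance $\delta_h$ between the boundaries is of order $h$, and the difference
$\vartheta_h$ between their normals is of order one.

Dirichlet conditions have a high order theory, both with cut cells
\cite{BHL18} and without \cite{ACS22,CLS23}. Conditions on the flux are
harder. Burman, Hansbo and Larson \cite{BHL26} treat Robin, Neumann and
interface conditions by transporting the gradient and contracting it with the
exact normal. Their stability proof regards the correction as a perturbation
of relative size
\[
  h^{-1/2}\vartheta_h+h^{-3/2}\delta_h .
\]
This is small for a chordal boundary, which requires cut cells, but it is of
order $h^{-1/2}$ on mesh faces. Their paper also leaves open the $L^2$
estimate and a flux estimate independent of the contrast. Bertoluzza,
Montardini and Prada \cite{BMP26} allow non-aligned normals at any order in
two dimensions. They need $\delta_h\le\tau h^{3/2}$ on the Neumann boundary,
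with $\tau$ small, and a similar condition occurs in \cite{CPBG19}. The
methods of \cite{L19,DLL23} avoid cut cells by means of auxiliary unknowns and
a non-symmetric form, and their $L^2$ bounds lose half an order.

The closest earlier result is the Gap-SBM of Collins, Li, Lozinski and
Scovazzi \cite{CLLS25}. It extends the discrete functions into the gap between
an interior surrogate boundary and $\Gamma$, and writes the gap integrals as
terms on $\Gh$. Optimal $H^1$ and $L^2$ estimates are proved for linear
elements in two dimensions. Gap constructions have since been used at higher
order, see \cite{C26} and its references, but we know of no error analysis of
them at higher order or in three dimensions. For imperfect bonding, the recent
shifted interface method of \cite{YMH26} shows second order in experiments,
and its stability is not proved.

The main obstacle is that the segments joining $\Gh$ to $\Gamma$ do not in
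general divide the gap into cells. The closest point map can fold even when
$\Gamma$ is flat. Near an edge of $\Gamma$, the natural maps that are smooth
on each face collapse some faces. At an interface, a gap for one phase is an
overlap for the other. We therefore give up the division into cells. The
segments issuing from a face $F$ cover space with a signed multiplicity
$\chi_F$, and their endpoints cover $\Gamma$ with a signed multiplicity
$\mu_F$. However the segments cross, we have
\begin{equation}\label{eq:cover0}
  1_{\Omh}+\sum_F\chi_F=1_\Omega,\qquad \sum_F\mu_F=1
\end{equation}
(Lemma \ref{lem:cover}). Integration with these multiplicities is consistent,
but it produces negative contributions as large as the positive ones. We show
that the resulting form equals the exact form on $\Omega$, evaluated at a
conforming extension, plus terms that each contain a difference of
neighbouring polynomials (Lemma \ref{lem:comp}). A ghost penalty with the
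usual scaling controls these terms, and no small geometric parameter is needed.

This gives coercivity and a quasi-optimal error estimate on every Lipschitz
domain (Theorems \ref{thm:stab} and \ref{thm:err}). When the data and the
primal and dual solutions are regular, the extension $\bar u_h$ of the
discrete solution satisfies
\[
  \norm{\nabla(u-\bar u_h)}_\Omega=O(h^p),\qquad
  \norm{u-\bar u_h}_\Omega=O(h^{p+1}),
\]
and linear functionals converge with order $2p$ (Theorem \ref{thm:l2}). For
the interface problem we bound the errors in the gradient, the energy and the
flux uniformly in the coefficients and the bonding stiffness (Theorem
\ref{thm:ierr}). These results do not need the Poincar\'e bounds assumed in
\cite{BHL26}. Theorem \ref{thm:quad} treats the fully discrete method, which
samples the geometry at a fixed number of points per face.

Several ingredients are borrowed. Gap integrals and terms on the sides of the
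gap cells appear in \cite{CLLS25}, side terms also in \cite{BMP26}, and
integration along transfer paths in \cite{CS12}. Negative Jacobians are used
for quadrature on curved polyhedra in \cite{AWB22} and for tangled meshes in
\cite{PS22}. The penalty is a patch version of that in \cite{B10}, and the
extension is the nodal extrapolation used for aggregated elements
\cite{BVM18}. The use of a conforming companion together with residual bounds
follows Gudi \cite{G10}. The flux estimate uses the extension argument of
Burman, Guzm\'an, S\'anchez and Sarkis \cite{BGSS18}.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the domains,
the polynomial degree, the regularity indices, the mesh regularity and the
constants in the geometric assumptions. It does not depend on $h$ or on the
physical coefficients. Once the two penalty parameters have been fixed, it may
also depend on them. We always take $h\le h_0$, where $h_0\le1$ has the same
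dependencies.

\section{The Robin problem and its exact form.}\label{sec:model}

Let $\Omega\subset\mR^d$, $d=2,3$, be a bounded Lipschitz domain with outward
normal $\V n$. We scale the diffusivity to one and consider
\begin{equation}\label{eq:model}
  \cL u:=-\Delta u+cu=f\ \hbox{ in }\Omega,\qquad
  \p_nu+\beta(u-g_D)=g_N\ \hbox{ on }\Gamma .
\end{equation}
Here $c\ge0$ is a constant with $ch^2\le1$, and $g_D,g_N\in L^2(\Gamma)$. The
coefficient $\beta:\Gamma\to[0,\infty]$ is measurable, and $\beta=\infty$
means $u=g_D$. We assume $f\in L^d(U)$ for a neighbourhood $U$ of
$\overline\Omega$, but no equation is assumed outside $\Omega$. We consider
solutions in
\[
  \cH:=\{u\in H^1(\Omega):\ \Delta u\in L^2(\Omega),\ \p_nu\in L^2(\Gamma)\}.
\]
In the pure Neumann case, where $c=0$ and $\beta=0$ almost everywhere,
solutions and errors are understood modulo constants.

We use the form of Juntunen and Stenberg \cite{JS09}, with the weights
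\begin{equation}\label{eq:weights}
  \rho:=\frac\gamma h,\qquad \theta:=\frac{\beta}{\beta+\rho},\qquad
  s:=\frac1{\beta+\rho}
\end{equation}
of \cite{BHL26}, where $\gamma\ge1$. Set
\[
  Ru:=\theta u+s\,\p_nu,\qquad Qv:=\rho v-\p_nv,\qquad G:=\theta g_D+sg_N .
\]
The boundary condition is then $Ru=G$. Since $\rho s=1-\theta$, the expression
\begin{equation}\label{eq:b}
  b(u,v):=Ru\,Qv-v\,\p_nu
  =\theta\rho\,uv-\theta(v\,\p_nu+u\,\p_nv)-s\,\p_nu\,\p_nv
\end{equation}
is symmetric. For sums of functions in $\cH$ and continuous piecewise
polynomials, define
\[
\begin{aligned}
  A(u,v)&:=(\nabla u,\nabla v)_\Omega+c(u,v)_\Omega+\int_\Gamma b(u,v),\\
  \norm v_A^2&:=\norm{\nabla v}_\Omega^2+c\norm v_\Omega^2
   +\rho\norm{\theta^{1/2}v}_\Gamma^2+\rho^{-1}\norm{\p_nv}_\Gamma^2 .
\end{aligned}
\]
Where $\Gamma$ runs along a mesh face, $\p_nv$ is taken from inside $\Omega$.

\begin{lem}[The exact form]\label{lem:exact}
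For $u\in\cH$,
\begin{equation}\label{eq:green}
  A(u,v)=(\cL u,v)_\Omega+\int_\Gamma Ru\,Qv .
\end{equation}
With $Y(v):=(\theta\rho)^{1/2}|v|+\rho^{-1/2}|\p_nv|$, we have pointwise
\begin{equation}\label{eq:point}
\begin{gathered}
  |b(u,v)|\le Y(u)Y(v),\qquad \rho^{1/2}|Ru|\le Y(u),\\
  b(v,v)\ge\tfrac12\theta\rho v^2-2\rho^{-1}(\p_nv)^2 .
\end{gathered}
\end{equation}
In particular, $|A(u,v)|\le2\norm u_A\norm v_A$.
\end{lem}

\begin{proof}
Green's formula and \eqref{eq:b} give \eqref{eq:green}. The first two bounds
follow from $\theta\le\theta^{1/2}$ and $s\le1/\rho$. The third follows from
Young's inequality and $2\theta/\rho+s\le2/\rho$.
\end{proof}

\section{The discrete geometry and the three signed integrals.}\label{sec:geom}

\subsection{The surrogate boundary.}

Take a quasi-uniform, shape-regular mesh of closed simplices covering $U$,
with maximal diameter $h$. Given a polytopal open set $\Omh$, we call an
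element $T$ active if $|T\cap\Omh|>0$. The union of the active elements is
$\Omh^{\rm act}$.

\begin{asm}[Geometry]\label{asm:geom}
There are constants $M$ and $M_1$, independent of $h$, with the following
properties.
\begin{itemize}
\item[(i)] The sets $\Omh$ and $\Omega$ agree at distance greater than $Mh$
from $\Gamma$.
\item[(ii)] The boundary $\Gh$ has a conforming triangulation by
$(d-1)$-simplices $F$, called faces. Each face has $\Omh$ on exactly one side
and lies in an active element $T_F$. No element contains more than $M_1$ faces.
\item[(iii)] A continuous map $p_h:\Gh\to\Gamma$ is given, with
$|p_h(x)-x|\le Mh$ and with Lipschitz constant at most $M_1$ on each face.
\end{itemize}
\end{asm}

Neither constant has to be small, $p_h$ need not be injective, and $\Omh$ need
not be connected. The main example is the interior of the union of all
elements inside $\Omega$ and an arbitrary selection of the cut elements. The
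chordal boundary of \cite{BHL26} is also allowed. If $\Gamma$ is $C^2$, we may
take $p_h$ to be the closest point map. A general Lipschitz boundary has a
two-sided bi-Lipschitz collar \cite{Li19}, and projection along the collar
satisfies (iii) for a suitable $M$.

We set $B_F:=\{y:\dist(y,F)<(M+1)h\}$ and $\Gamma_F:=\Gamma\cap B_F$. There
are $O(h^{1-d})$ faces, and neighbourhoods of them of width $O(h)$ have
bounded overlap. Since $\Omega$ is Lipschitz, $|\Gamma_F|\simeq h^{d-1}$, and
$\Omega\cap B_F$ contains a ball $D_F$ of radius comparable to $h$.

\subsection{Integration along the transfer segments.}

Let $\nh$ be the outward normal of $\Omh$, and put
\[
  \V\varrho_h(x):=p_h(x)-x,\qquad X(x,t):=x+t\V\varrho_h(x),\qquad
  \V n^*:=\V n\circ p_h,
\]
for $x\in\Gh$ and $0\le t\le1$. The $(d-2)$-dimensional subsimplices $e$ of a
face are called edges. For $d=2$ they are points, and integration over $e$
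means evaluation.

We need oriented area vectors $\V N$ on $F\times[0,1]$ and $\V S$ on
$e\times[0,1]$. For $d=3$, choose orthonormal tangents of $F$ with
$\V\tau_1\times\V\tau_2=\nh$, and let $\V\tau$ be the unit tangent of $\p F$,
directed anticlockwise about $\nh$. Then
\[
  \V N:=\p_{\V\tau_1}X\times\p_{\V\tau_2}X,\qquad
  \V S:=\p_{\V\tau}X\times\V\varrho_h .
\]
For $d=2$, write $\V a^\perp=(a_2,-a_1)$ and orient $F$ by
$\V\tau^\perp=\nh$. Then $\V N:=(\p_{\V\tau}X)^\perp$, while
$\V S:=\V\varrho_h^\perp$ at the first endpoint of $F$ and
$\V S:=-\V\varrho_h^\perp$ at the second. In both cases the Jacobian
determinant of $X$ is $J:=\V\varrho_h\cdot\V N$. The gap, boundary and side
integrals are
\begin{equation}\label{eq:I}
\begin{gathered}
  I_F(w):=\int_F\int_0^1w(X)\,J,\qquad
  I_F^\Gamma(w):=\int_Fw(p_h)\,\V n^*\cdot\V N(\cdot,1),\\
  I_{F,e}(\V\sigma):=\int_e\int_0^1\V\sigma(X)\cdot\V S .
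\end{gathered}
\end{equation}
No absolute value or inverse of a Jacobian is taken. Since $|\V N|\lesssim1$
and $|J|+|\V S|\lesssim h$,
\begin{equation}\label{eq:mass}
  h^{-1}|I_F(w)|+|I_F^\Gamma(w)|\lesssim h^{d-1}\sup_{B_F}|w|,\qquad
  |I_{F,e}(\V\sigma)|\lesssim h^{d-1}\sup_{X(e\times[0,1])}|\V\sigma| .
\end{equation}

\begin{lem}[Signed covering]\label{lem:cover}
There are functions $\chi_F$ on $\mR^d$ and $\mu_F$ on $\Gamma$, vanishing
outside $B_F$, such that
\begin{equation}\label{eq:rep}
  I_F(w)=\int_{\mR^d}\chi_Fw,\qquad I_F^\Gamma(w)=\int_\Gamma\mu_Fw
\end{equation}
for bounded Borel functions $w$. They satisfy \eqref{eq:cover0} almost
everywhere, and
\begin{equation}\label{eq:mult}
  \norm{\chi_F}_{L^{d/(d-1)}}\lesssim h^{d-1},\qquad
  \norm{\mu_F}_{L^2(\Gamma)}\lesssim h^{(d-1)/2}.
\end{equation}
For every locally Lipschitz vector field $\V\sigma$,
\begin{gather}
  I_F(\nabla\cdot\V\sigma)=I_F^\Gamma(\V\sigma\cdot\V n)
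   -\int_F\V\sigma\cdot\nh+\sum_{e\subset F}I_{F,e}(\V\sigma),\label{eq:div}\\
  \sum_{F\supset e}I_{F,e}(\V\sigma)=0\qquad\hbox{for every edge }e.
  \label{eq:cancel}
\end{gather}
\end{lem}

\begin{proof}
The area formula \cite[3.2.5]{F69} gives the first identity in \eqref{eq:rep},
with $\chi_F(y)$ the sum of $\sign J$ over the preimages of $y$ in
$F\times[0,1]$. The area element of $p_h$ is $|\V N(\cdot,1)|$. It vanishes
almost everywhere on the preimage of the null set where $\Gamma$ has no
tangent plane. At almost every other point, $\V N(\cdot,1)$ is parallel to
$\V n^*$. The second identity therefore holds with $\mu_F(y)$ the sum of
$\sign(\V n^*\cdot\V N)$ over the preimages of $y$ in $F$. Both functions are
integrable.

For smooth $\V\sigma$, \eqref{eq:div} is Stokes' theorem on $F\times[0,1]$,
applied to the pull-back by $X$ of the flux form of $\V\sigma$. It requires no
injectivity, and it holds for Lipschitz $X$ because Lipschitz push-forward
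commutes with the boundary operator \cite[4.1.14]{F69}. Mollification and
\eqref{eq:rep} extend it to Lipschitz $\V\sigma$. A small loop around $e$
enters and leaves $\Omh$ alternately, so the faces containing $e$ induce each
of its two orientations equally often. They share the same map $X$ on
$e\times[0,1]$, and \eqref{eq:cancel} follows.

Put $\chi:=1_{\Omh}+\sum_F\chi_F$ and $\mu:=\sum_F\mu_F$. Summing
\eqref{eq:div} and adding the divergence theorem on $\Omh$, we find
\[
  \int_{\mR^d}\chi\,\nabla\cdot\V\sigma=\int_\Gamma\mu\,\V\sigma\cdot\V n .
\]
Hence $\chi$ is constant on each of the finitely many components of
$\mR^d\setminus\Gamma$. For $h\le h_0$, each component contains an open set at
distance greater than $Mh$ from $\Gamma$. There all $\chi_F$ vanish and
$1_{\Omh}=1_\Omega$. Thus $\chi=1_\Omega$, and comparison with the divergence
theorem on $\Omega$ gives $\mu=1$.

For \eqref{eq:mult} we use the Sobolev inequality
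$\norm\varphi_{L^{n/(n-1)}(\mR^n)}\le C_n|D\varphi|(\mR^n)$ for compactly
supported functions of bounded variation. By \eqref{eq:div} and
\eqref{eq:mass}, the total variation of $\chi_F$ is $O(h^{d-1})$, which gives
the first bound. For $h\le h_0$, the set $\Gamma_F$ lies in a Lipschitz graph
over a hyperplane whose unit normal $\V\xi$ satisfies $\V\xi\cdot\V n\simeq1$.
Let $\Pi$ be the projection onto this hyperplane. The Jacobian of
$\Pi\circ p_h$ is $\V\xi\cdot\V N=(\V\xi\cdot\V n^*)(\V n^*\cdot\V N)$, so its
signed multiplicity $\tilde\mu$ satisfies $\tilde\mu\circ\Pi=\mu_F$ on
$\Gamma_F$. Stokes' theorem on $F$ bounds the total variation of $\tilde\mu$
by $C|\p F|\lesssim h^{d-2}$. Thus $\norm{\tilde\mu}_{L^\infty}\lesssim1$ for
$d=2$ and $\norm{\tilde\mu}_{L^2}\lesssim h$ for $d=3$.
\end{proof}

By \eqref{eq:mult}, the formulas \eqref{eq:rep} extend $I_F$ to $L^d(B_F)$ and
$I_F^\Gamma$ to $L^2(\Gamma)$. By \eqref{eq:cover0}, the sets $B_F$ cover
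$\Gamma$ and $\Omega\triangle\Omh$ up to null sets.

\subsection{A transfer map for edges and corners.}

Quadrature requires a map that is smooth on each face. Since faces may
collapse, such a map exists on piecewise smooth domains without any relation
between the mesh and the edges of $\Gamma$.

Let $K$ be a finite $(d-1)$-dimensional simplicial complex. We identify its
points with their vectors $\zeta=(\zeta_\nu)$ of barycentric coordinates,
indexed by the vertices of $K$. We call $\Gamma$ a curved polyhedron of class
$C^{m+1}$ if there is a bi-Lipschitz bijection $\Theta:K\to\Gamma$ that is
$C^{m+1}$ on each closed simplex. The images of the $(d-1)$-simplices are the
patches of $\Gamma$. The next result is a quantitative form of simplicial
approximation.

\begin{pro}[A facewise smooth map]\label{pro:map}
Let $\Gamma$ be a curved polyhedron of class $C^{m+1}$. Let $\Omh$ be the
interior of any union of elements that agrees with $\Omega$ at distance
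greater than $M_0h$ from $\Gamma$. Then Assumption \ref{asm:geom} holds with a
map $p_h$ that sends each face into a single patch and satisfies
$\norm{p_h}_{W^{m+1,\infty}(F)}\lesssim1$.
\end{pro}

\begin{proof}
For each vertex $a$ of $\Gh$, choose $y_a\in\Gamma$ with $|y_a-a|\le M_0h$,
and put $\zeta(a):=\Theta^{-1}(y_a)$. If $a$ and $a'$ belong to one face, then
$|\zeta(a)-\zeta(a')|\le\tau$, where
$\tau:={\rm Lip}(\Theta^{-1})(2M_0+1)h$. Define
\[
  \hat\zeta_\nu(a):=\frac{(\zeta_\nu(a)-\tau)_+}
   {\sum_{\nu'}(\zeta_{\nu'}(a)-\tau)_+}.
\]
At most $d$ coordinates are non-zero, so the denominator is at least
$1-d\tau\ge\frac12$ and $|\hat\zeta(a)-\zeta(a)|\lesssim h$.

Fix a face $F$ and one of its vertices $a$. If $\hat\zeta_\nu(a')>0$ at some
vertex $a'$ of $F$, then $\zeta_\nu(a)>0$. All the points $\hat\zeta(a')$
therefore lie in the smallest simplex of $K$ that contains $\zeta(a)$. Affine
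interpolation on the faces thus defines a continuous map $\hat\zeta:\Gh\to K$.
On $F$ we have $|\hat\zeta-\zeta(a)|\lesssim h$, so the gradient of
$\hat\zeta$ is bounded by shape regularity. The map
$p_h:=\Theta\circ\hat\zeta$ has the stated properties.
\end{proof}

\section{The method.}\label{sec:method}

\subsection{The form.}

Let $V_h$ be the space of continuous piecewise polynomials of degree $p\ge1$
on $\Omh^{\rm act}$. For $v\in V_h$, let $v_F\in\mP_p$ be the polynomial that
equals $v$ on $T_F$, and let $v_e$ be the arithmetic mean of the $v_F$ with
$F\supset e$. Define
\begin{equation}\label{eq:ah}
\begin{aligned}
  a_h(w,v):={}&(\nabla w,\nabla v)_{\Omh}+\sum_FI_F(\nabla w_F\cdot\nabla v_F)\\
   &-\sum_F\sum_{e\subset F}
    I_{F,e}\big((v_F-v_e)\nabla w_F+(w_F-w_e)\nabla v_F\big).
\end{aligned}
\end{equation}
Let $\omega_F$ be the union of the active elements within distance $(2M+4)h$
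of $F$. The ghost penalty is
\begin{equation}\label{eq:ghost}
  j_h(w,v):=h^{-2}\sum_F(w-w_F,v-v_F)_{\omega_F},\qquad \gs v^2:=j_h(v,v).
\end{equation}
We write $(f,v)_h:=(f,v)_{\Omh}+\sum_FI_F(fv_F)$. The discrete solution
$u_h\in V_h$ is defined by $A_h(u_h,v)=L_h(v)$ for all $v\in V_h$, where
\begin{align}
  A_h(w,v):={}&a_h(w,v)+c(w,v)_{\Omh}+c\sum_FI_F(w_Fv_F)\notag\\
   &+\sum_FI_F^\Gamma\big(b(w_F,v_F)\big)+\gamma_gj_h(w,v),\label{eq:Ah}\\
  L_h(v):={}&(f,v)_h+\sum_FI_F^\Gamma(G\,Qv_F).\label{eq:Lh}
\end{align}
The form $A_h$ is symmetric, and there are no auxiliary unknowns.

\subsection{Relation to Taylor corrections.}

The value $v_F(X(x,t))$ is the Taylor expansion of order $p$ of $v$ at
$x\in F$, with increment $t\V\varrho_h(x)$. The integrands in $A_h$ are
polynomials in $t$. After integration in $t$, the correction is a finite sum
of Taylor terms on the faces and edges of $\Gh$. At $t=1$, the quantities
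$v_F$ and $\p_nv_F$ are transported traces and fluxes as in \cite{BHL26}. Here
they are applied to the test function as well.

\begin{rem}[Transport of the flux alone]
On mesh faces, transporting only the flux can give a singular matrix. For
$p=1$ and $c=0$, the shifted Neumann form of \cite{MS18} is
\[
  (\nabla w,\nabla v)_{\Omh}
  +\int_{\Gh}\big((\V n^*\cdot\nh)\V n^*-\nh\big)\cdot\nabla w\ v .
\]
Let $\Omega$ be locally $\{x_2<\ell/10\}$, with $\ell\simeq h$, and let $\Omh$
consist of the elements inside $\Omega$. Suppose that the mesh contains the
triangle $(0,0)$, $(0,-\ell)$, $(\ell,\ell)$, divided into three at its
centroid. Only the part $T$ with the vertical edge is active, and the basis
function of the centroid is $v=3x_1/\ell$ on $T$. Integration by parts reduces
the form to $\p_2w\int_T\p_2v=0$ for every $w$. The closest point map folds at
this vertex, and Assumption \ref{asm:geom} allows that.
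\end{rem}

\section{Analysis.}\label{sec:anal}

Until the end of \S\ref{ss:stab}, constants do not depend on $\gamma$ or
$\gamma_g$.

\subsection{A conforming extension and the norms.}

If $D\subset B$ are balls with radii comparable to $h$, then
\begin{equation}\label{eq:equiv}
  \norm P_{L^\infty(B)}+h\norm{\nabla P}_{L^\infty(B)}
  \lesssim h^{-d/2}\norm P_D,\qquad P\in\mP_p .
\end{equation}
We extend $v\in V_h$ to a continuous piecewise polynomial $\bar v$ on the
whole mesh. At a Lagrange node $a\in\Omh^{\rm act}$ we keep the value $v(a)$.
At any other node we use $v_{F(a)}(a)$, where $F(a)$ is a face nearest to $a$.
Then $\bar v=v$ on $\Omh^{\rm act}$, and the extension reproduces $\mP_p$. Put
\[
  \delta_Fv:=v_F-\bar v,\qquad
  \epsilon_F(v):=h^{d/2-1}\max_{T\cap B_F\ne\emptyset}
   \norm{\delta_Fv}_{L^\infty(T)} .
\]
Note that $\delta_Fv=0$ on $F$. The inverse inequality gives
\begin{align}
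  |\delta_Fv|+h|\nabla\delta_Fv|&\lesssim h^{1-d/2}\epsilon_F(v)
   &&\hbox{on }B_F,\label{eq:d1}\\
  Y(\delta_Fv)+\rho^{-1/2}|Q\delta_Fv|
   &\lesssim\gamma^{1/2}h^{(1-d)/2}\epsilon_F(v)&&\hbox{on }\Gamma_F,
   \label{eq:d2}
\end{align}
and \eqref{eq:equiv} gives
\begin{equation}\label{eq:grad}
  h^{d/2}\norm{\nabla v_F}_{L^\infty(B_F)}
  \lesssim\norm{\nabla\bar v}_{D_F}+\epsilon_F(v).
\end{equation}
The error measure and the energy seminorm are
\[
  \cE(u,w)^2:=\norm{u-\bar w}_A^2+\gamma\gs w^2,\qquad \norme v:=\cE(0,v).
\]

\begin{lem}[The extension]\label{lem:ext}
For $v\in V_h$,
\begin{equation}\label{eq:ext}
\begin{gathered}
  \sum_F\epsilon_F(v)^2\lesssim\gs v^2,\qquad
  h\norm{\p_n\bar v}_\Gamma^2\lesssim\norm{\nabla\bar v}_\Omega^2+\gs v^2,\\
  \norm v_{\Omh^{\rm act}}\lesssim\norm{\bar v}_\Omega+h\gs v .
\end{gathered}
\end{equation}
Moreover, for $\pi\in\mP_p$ and every element $T$ meeting $B_F$,
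\begin{equation}\label{eq:local}
  \norm{v-v_F}_{\omega_F}+h^{d/2}\norm{\bar v-\pi}_{L^\infty(T)}
  \lesssim\norm{v-\pi}_{\omega_F}.
\end{equation}
\end{lem}

\begin{proof}
A node $a$ of $T$ lies within $(M+2)h$ of $F$, and hence also of $F(a)$. Thus
$\bar v(a)$ is the value at $a$ of the polynomial $v|_{T'}$ for some active
$T'\subset\omega_F$. By \eqref{eq:equiv},
$|(\bar v-\pi)(a)|\lesssim h^{-d/2}\norm{v-\pi}_{T'}$ and
$\norm{v_F-\pi}_{\omega_F}\lesssim\norm{v-\pi}_{T_F}$. This proves
\eqref{eq:local}, and the choice $\pi=v_F$ gives the first bound in
\eqref{eq:ext}. The second follows by summing \eqref{eq:d1} and
\eqref{eq:grad} over the sets $\Gamma_F$. Finally, an active element $T$ that
is not contained in $\overline\Omega$ meets some $B_F$. Then
\[
  \norm v_T\lesssim\norm{v-v_F}_T+\norm{v_F}_{D_F}
  \lesssim\norm{v-v_F}_{\omega_F}+\norm{\bar v}_{D_F}+h\epsilon_F(v),
\]
which gives the third bound.
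\end{proof}

\subsection{Comparison with the exact form.}

Define
\begin{align}
  \cG(w,v)&:=\sum_F\Big[I_F^\Gamma(\p_nw_F\,\delta_Fv)
     -I_F(\Delta w_F\,\delta_Fv)\Big],\notag\\
  r(w,v;f,G)&:=\sum_F\Big[I_F\big((\cL w_F-f)\,\delta_Fv\big)
     +I_F^\Gamma\big((Rw_F-G)\,Q\delta_Fv\big)\Big],\label{eq:r}
\end{align}
and write $r_0(w,v):=r(w,v;0,0)$.

\begin{lem}[The comparison identity]\label{lem:comp}
For $w,v\in V_h$,
\begin{align}
  a_h(w,v)&=(\nabla\bar w,\nabla\bar v)_\Omega+\cG(w,v)+\cG(v,w)
     +O(\gs w\gs v),\label{eq:compa}\\
  A_h(w,v)&=A(\bar w,\bar v)+r_0(w,v)+r_0(v,w)+(q+\gamma_gj_h)(w,v),
     \label{eq:compA}
\end{align}
where $|q(w,v)|\lesssim\gamma\gs w\gs v$. If $u\in\cH$ solves
\eqref{eq:model}, then
\begin{equation}\label{eq:cons}
\begin{aligned}
  A_h(w,v)-L_h(v)={}&A(\bar w-u,\bar v)+r(w,v;f,G)\\
   &+r_0(v,w)+(q+\gamma_gj_h)(w,v).
\end{aligned}
\end{equation}
\end{lem}

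\begin{proof}
Every symmetric bilinear expression $B$ satisfies
\begin{equation}\label{eq:alg}
  B(w_F,v_F)=B(\bar w,\bar v)+B(w_F,\delta_Fv)+B(v_F,\delta_Fw)
   -B(\delta_Fw,\delta_Fv).
\end{equation}
First take $B(w,v)=\nabla w\cdot\nabla v$, apply $I_F$ and sum over $F$. The
first term does not depend on $F$, so \eqref{eq:cover0} gives
\[
  (\nabla w,\nabla v)_{\Omh}+\sum_FI_F(\nabla\bar w\cdot\nabla\bar v)
  =(\nabla\bar w,\nabla\bar v)_\Omega .
\]
The last term contributes $O(\gs w\gs v)$ by \eqref{eq:mass}, \eqref{eq:d1}
and \eqref{eq:ext}. For the second term we use \eqref{eq:div} with
$\V\sigma=\delta_Fv\,\nabla w_F$, which vanishes on $F$. Since
$\delta_Fv-(v_F-v_e)=v_e-\bar v$, we obtain
\[
\begin{aligned}
  &\sum_F\Big[I_F(\nabla w_F\cdot\nabla\delta_Fv)
    -\sum_{e\subset F}I_{F,e}\big((v_F-v_e)\nabla w_F\big)\Big]\\
  &\qquad=\cG(w,v)+\sum_e\sum_{F\supset e}
    I_{F,e}\big((v_e-\bar v)\nabla(w_F-w_e)\big).
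\end{aligned}
\]
Here \eqref{eq:cancel} allowed us to subtract $\nabla w_e$. The function
$v_e-\bar v$ is the mean of $\delta_{F'}v$ over $F'\supset e$, and $w_F-w_e$
is the mean of $\delta_Fw-\delta_{F'}w$. The set $X(e\times[0,1])$ lies in
each of these $B_{F'}$. By \eqref{eq:mass} and \eqref{eq:d1}, the last sum is
therefore bounded by
\[
  C\sum_e\sum_{F,F'\supset e}\epsilon_F(w)\epsilon_{F'}(v)\lesssim\gs w\gs v .
\]
The third term of \eqref{eq:alg} is treated in the same way, with $w$ and $v$
exchanged. This proves \eqref{eq:compa}.

Next apply \eqref{eq:alg} to $cwv$ under $I_F$ and to $b(w,v)$ under
$I_F^\Gamma$. By \eqref{eq:cover0}, the first terms complete
$A(\bar w,\bar v)$. By \eqref{eq:b}, the second terms combine with $\cG(w,v)$
to give $r_0(w,v)$, and the third terms likewise give $r_0(v,w)$. The last
terms are $O(\gamma\gs w\gs v)$ by $ch^2\le1$, \eqref{eq:point} and
\eqref{eq:d2}. This proves \eqref{eq:compA}. Finally, \eqref{eq:cover0} and
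\eqref{eq:green} give
\[
  L_h(v)=A(u,\bar v)+\sum_F\big[I_F(f\,\delta_Fv)+I_F^\Gamma(G\,Q\delta_Fv)\big],
\]
and subtraction gives \eqref{eq:cons}.
\end{proof}

The source term enters the estimates through its oscillation near $\Gamma$,
\[
  \osc(f)^2:=\sum_Fo_F^2,\qquad
  o_F:=h^{d/2}\min_{\pi\in\mP_p}\norm{f-\pi}_{L^d(B_F)} .
\]
H\"older's inequality gives $\osc(f)\lesssim h\norm f_{L^d(U)}$. For integers
$2\le k\le p$, the Bramble--Hilbert lemma and the embedding $H^1\subset L^d$
give $\osc(f)\lesssim h^k\norm f_{H^{k-1}(U)}$.

\begin{lem}[The residual]\label{lem:res}
For all $u\in\cH$, $f\in L^d(U)$ and $w,v\in V_h$,
\[
  |r(w,v;f,Ru)|\lesssim
  \big(\cE(u,w)+\osc(f)+h\norm{f-\cL u}_\Omega\big)\,\gamma^{1/2}\gs v .
\]
In particular, $|r_0(w,v)|\lesssim\norme w\,\gamma^{1/2}\gs v$.
\end{lem}

\begin{proof}
Write $w_F-u=(\bar w-u)+\delta_Fw$. By \eqref{eq:mult}, \eqref{eq:point} and
\eqref{eq:d2},
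\[
  \big|I_F^\Gamma\big(R(w_F-u)\,Q\delta_Fv\big)\big|
  \lesssim\big(\norm{Y(\bar w-u)}_{\Gamma_F}+\gamma^{1/2}\epsilon_F(w)\big)
   \gamma^{1/2}\epsilon_F(v).
\]
Let $\pi$ attain the minimum in $o_F$, and put $P:=\cL w_F-\pi$. By
\eqref{eq:mult}, \eqref{eq:d1} and \eqref{eq:equiv},
\[
  \big|I_F\big((\cL w_F-f)\delta_Fv\big)\big|
  \lesssim h^{d/2}\norm{\cL w_F-f}_{L^d(B_F)}\epsilon_F(v)
  \lesssim\big(o_F+h\norm P_{D_F}\big)\epsilon_F(v).
\]
Choose a cut-off $0\le\psi\le1$ that is supported in $D_F$, equals one on the
concentric ball of half the radius, and satisfies
$|\nabla\psi|\lesssim h^{-1}$. Then
\[
  \norm P_{D_F}^2\lesssim(P,\psi P)
  =(\nabla(w_F-u),\nabla(\psi P))+\big(c(w_F-u)+\cL u-\pi,\psi P\big).
\]
We use the inverse inequality, $ch\le c^{1/2}\le h^{-1}$ and
$h\norm{f-\pi}_{D_F}\lesssim o_F$ to conclude that
\[
  h\norm P_{D_F}\lesssim\norm{\nabla(\bar w-u)}_{D_F}
  +c^{1/2}\norm{\bar w-u}_{D_F}+\epsilon_F(w)+h\norm{f-\cL u}_{D_F}+o_F .
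\]
Summation over $F$ and \eqref{eq:ext} prove the first claim. The second is the
case $u=0$, $f=0$.
\end{proof}

\subsection{Stability.}\label{ss:stab}

\begin{thm}[Stability]\label{thm:stab}
Under Assumption \ref{asm:geom}, there are $\gamma_0$ and $\gamma_1$,
independent of $h$, $c$ and $\beta$, such that for $\gamma\ge\gamma_0$,
$\gamma_g\ge\gamma_1\gamma$ and $w,v\in V_h$,
\[
  A_h(v,v)\ge\tfrac14\norme v^2,\qquad
  |A_h(w,v)|\lesssim(1+\gamma_g/\gamma)\norme w\,\norme v .
\]
The discrete problem has a unique solution, modulo constants in the pure
Neumann case.
\end{thm}

\begin{proof}
By \eqref{eq:point},
$A(\bar v,\bar v)\ge\frac12\norm{\bar v}_A^2
-\frac5{2\rho}\norm{\p_n\bar v}_\Gamma^2$. By \eqref{eq:ext}, the subtracted
term is at most $C\gamma^{-1}\norme v^2$. Hence \eqref{eq:compA} and Lemma
\ref{lem:res} give
\[
  A_h(v,v)\ge\Big(\frac12-\frac C\gamma\Big)\norme v^2
   -C\norme v\,\gamma^{1/2}\gs v+(\gamma_g-C\gamma)\gs v^2 .
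\]
The middle term is bounded by $\frac18\norme v^2+2C^2\gamma\gs v^2$, so we may
take $\gamma_0=8C$ and $\gamma_1=C+2C^2$. Continuity follows from the same
identity.

If $\norme v=0$, then $\bar v$ is constant on $\Omega$. The last bound in
\eqref{eq:ext}, applied to $v$ minus this constant, shows that $v$ is
constant. The constant vanishes except in the pure Neumann case, where
$L_h(1)=A(u,1)=0$ and the discrete problem is compatible.
\end{proof}

We now fix $\gamma$ and $\gamma_g$ as in the theorem.

\subsection{The energy error.}

\begin{thm}[Energy error estimate]\label{thm:err}
Let $u\in\cH$ solve \eqref{eq:model}. Then
\begin{equation}\label{eq:cea}
  \cE(u,u_h)\lesssim\inf_{w\in V_h}\cE(u,w)+\osc(f).
\end{equation}
Every $u\in\cH\cap H^{1+k}(\Omega)$, with $k$ real and $\frac12<k\le p$,
satisfies
\begin{equation}\label{eq:approx}
  \inf_{w\in V_h}\cE(u,w)\lesssim h^k\norm{\nabla u}_{H^k(\Omega)} .
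\end{equation}
The constants are independent of $h$, $c$ and $\beta$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:exact} and \ref{lem:res}, each term on the right of
\eqref{eq:cons} is bounded by $C(\cE(u,w)+\osc(f))\norme v$. We take $v=w-u_h$
and use coercivity. The triangle inequality then gives \eqref{eq:cea}.

For \eqref{eq:approx}, subtract the mean from $u$, extend it boundedly to
$H^{1+k}(\mR^d)$, and let $w$ be its nodal interpolant. This is defined
because $1+k>d/2$. The volume terms on $\Omega\cap\Omh$ obey the standard
interpolation estimate. Let $B_F^*$ be a ball of radius $Ch$ that contains
$\omega_F$ and all elements meeting $B_F$. Polynomial approximation
\cite{DS80}, with the scaled Sobolev and trace inequalities, gives
$\pi\in\mP_p$ such that
\[
  h^{d/2-1}\norm{u-\pi}_{L^\infty(B_F^*)}+\norm{\nabla(u-\pi)}_{B_F^*}
  +h^{1/2}\norm{\nabla(u-\pi)}_{\Gamma_F}\lesssim h^k|u|_{H^{1+k}(B_F^*)} .
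\]
Since $w-\pi$ interpolates $u-\pi$, the quantity
$h^{-1}\norm{w-\pi}_{\omega_F}$ has the same bound. By \eqref{eq:local} and
the inverse inequality, so do $h^{-1}\norm{w-w_F}_{\omega_F}$ and the
contributions of $\Omega\cap B_F$ and $\Gamma_F$ to $\norm{u-\bar w}_A$. We
square these bounds and sum over $F$.
\end{proof}

\subsection{The $L^2$ error and functionals.}

For $\phi\in L^2(\Omega)$, of mean zero in the pure Neumann case, let $z_\phi$
solve \eqref{eq:model} with source $\phi$ and $g_D=g_N=0$.

\begin{thm}[Duality estimates]\label{thm:l2}
Let $u\in\cH$ solve \eqref{eq:model}.
\begin{itemize}
\item[(a)] Suppose that
$\norm{\nabla z_\phi}_{H^{k^*}(\Omega)}\le C_{\rm reg}\norm\phi_\Omega$ for
all $\phi$, where $\frac12<k^*\le1$. Then
\[
  \norm{u-\bar u_h}_\Omega\lesssim(1+C_{\rm reg})\,h^{k^*}
   \big(\cE(u,u_h)+\osc(f)\big).
\]
\item[(b)] If $\phi\in L^d(U)$ and $z_\phi\in\cH$, then
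\[
  |(\phi,u)_\Omega-(\phi,u_h)_h|\lesssim\big(\cE(u,u_h)+\osc(f)\big)
   \Big(\inf_{w\in V_h}\cE(z_\phi,w)+\osc(\phi)\Big).
\]
\end{itemize}
\end{thm}

\begin{proof}
Write $z=z_\phi$ and let $z_h\in V_h$ minimise $\cE(z,\cdot)$. Since $Rz=0$,
\eqref{eq:green} and symmetry give
$(\phi,u-\bar u_h)_\Omega=A(u-\bar u_h,z)$. The left side of \eqref{eq:cons}
vanishes for $w=u_h$ and $v=z_h$. Therefore
\begin{equation}\label{eq:dual}
\begin{aligned}
  (\phi,u-\bar u_h)_\Omega={}&A(u-\bar u_h,z-\bar z_h)+r(u_h,z_h;f,G)\\
   &+(q+\gamma_gj_h)(u_h,z_h)+r_0(z_h,u_h).
\end{aligned}
\end{equation}
We have $\gs{z_h}\le\cE(z,z_h)$ and $\gs{u_h}\le\cE(u,u_h)$, so the first
three terms are bounded by $C(\cE(u,u_h)+\osc(f))\cE(z,z_h)$. Lemma
\ref{lem:res}, applied to $z$ with zero in place of $f$, gives
\[
  |r_0(z_h,u_h)|\lesssim\big(\cE(z,z_h)+h\norm\phi_\Omega\big)\cE(u,u_h).
\]
Taking $\phi=u-\bar u_h$ and using \eqref{eq:approx} proves (a).

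For (b), \eqref{eq:cover0} gives
$(\phi,u_h)_h=(\phi,\bar u_h)_\Omega+\sum_FI_F(\phi\,\delta_Fu_h)$.
Subtracting the last sum from \eqref{eq:dual} turns $r_0(z_h,u_h)$ into
$r(z_h,u_h;\phi,0)$. Lemma \ref{lem:res} bounds this term by
$C(\cE(z,z_h)+\osc(\phi))\cE(u,u_h)$.
\end{proof}

For $u\in H^{p+1}$, a regular source and $H^2$ dual regularity, (a) gives
order $p+1$. If $z_\phi\in H^{p+1}$ and $\phi$ is regular, (b) gives order
$2p$. With corner singularities, the $L^2$ order $k+k^*$ is the usual one for
a fitted quasi-uniform mesh.

\section{The interface problem with imperfect bonding.}\label{sec:iface}

\subsection{The problem.}

Now let $\Omega$ be a Lipschitz polytope fitted by the mesh. Let
$\Omega_1\Subset\Omega$ be a Lipschitz domain with boundary $\Gamma$ and
outward normal $\V n$, and assume that
$\Omega_2:=\Omega\setminus\overline{\Omega_1}$ is connected. For constants
$\kappa_1,\kappa_2>0$ we use the harmonic weights, as in \cite{BHL26}:
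\[
\begin{gathered}
  [v]:=v_1-v_2,\qquad
  \{v\}':=\frac{\kappa_1v_1+\kappa_2v_2}{\kappa_1+\kappa_2},\\
  \kbar:=\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2},\qquad
  \lambda(v):=\frac\kbar2(\p_nv_1+\p_nv_2).
\end{gathered}
\]
The problem, a scalar version of that in \cite{HH04}, is
\begin{equation}\label{eq:imodel}
\begin{gathered}
  -\kappa_i\Delta u_i=f_i\ \hbox{ in }\Omega_i,\qquad
  u_2=0\ \hbox{ on }\p\Omega,\\
  [\kappa\p_nu]=g_N,\qquad
  \lambda(u)+\beta([u]-g_D)=g_\Gamma\ \hbox{ on }\Gamma .
\end{gathered}
\end{equation}
The bonding stiffness $\beta:\Gamma\to[0,\infty]$ is measurable,
$f_i\in L^d(\Omega)$, and the interface data are in $L^2(\Gamma)$. We consider
solutions in the space $\cH^\Gamma$ of pairs with $u_i\in H^1(\Omega_i)$,
$\Delta u_i\in L^2(\Omega_i)$, $\p_nu_i\in L^2(\Gamma)$ and $u_2=0$ on
$\p\Omega$. If $\beta=0$ almost everywhere, we work modulo constants in the
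first phase.

Put $\rho:=\gamma\kbar/h$, define $\theta$ and $s$ from $\rho$ as in
\eqref{eq:weights}, and set
\[
\begin{gathered}
  Ru:=\theta[u]+s\lambda(u),\qquad Qv:=\rho[v]-\lambda(v),\qquad
  G:=\theta g_D+sg_\Gamma,\\
  b(u,v):=Ru\,Qv-\lambda(u)[v],\qquad
  A^\Gamma(u,v):=\sum_i\kappa_i(\nabla u_i,\nabla v_i)_{\Omega_i}
   +\int_\Gamma b(u,v).
\end{gathered}
\]
The bounds \eqref{eq:point} hold with $[v]$ and $\lambda(v)$ in place of $v$
and $\p_nv$. Green's formula and the identity
\begin{equation}\label{eq:jump}
  \kappa_1v_1\p_nu_1-\kappa_2v_2\p_nu_2=\lambda(u)[v]+[\kappa\p_nu]\{v\}'
\end{equation}
show that the solution satisfies
\[
  A^\Gamma(u,v)=\sum_i(f_i,v_i)_{\Omega_i}+\int_\Gamma(G\,Qv+g_N\{v\}').
\]

\subsection{The method.}

Let $\Omega_1^h$ satisfy Assumption \ref{asm:geom} for $\Omega_1$, and put
$\Omega_2^h:=\Omega\setminus\overline{\Omega_1^h}$. We require each face to
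lie in an active element of each phase. This is automatic when $\Gh$ consists
of mesh faces, and in that case only the nodes on $\Gh$ are doubled. Let
$V_h=V_h^1\times V_h^2$, with $v_2=0$ on $\p\Omega$.

With $\varsigma_1=1$ and $\varsigma_2=-1$, Lemma \ref{lem:cover} gives
\[
  1_{\Omega_i^h}+\varsigma_i\sum_F\chi_F=1_{\Omega_i},\qquad i=1,2 .
\]
The same signed integrals therefore serve both phases. We define $a_h^i$ by
\eqref{eq:ah} on $\Omega_i^h$, with $\varsigma_iI_F$ and $\varsigma_iI_{F,e}$.
We define $j_h^i$ and $\bar v_i$ on each active mesh as before, and put
$\hat a_h^i:=a_h^i+\gamma_gj_h^i$. The method is
$A_h^\Gamma(u_h,v)=L_h^\Gamma(v)$ for all $v\in V_h$, where
\[
\begin{aligned}
  A_h^\Gamma(w,v):={}&\sum_i\kappa_i\hat a_h^i(w_i,v_i)+b_h(w,v),\qquad
   b_h(w,v):=\sum_FI_F^\Gamma\big(b(w_F,v_F)\big),\\
  L_h^\Gamma(v):={}&\sum_i\Big[(f_i,v_i)_{\Omega_i^h}
    +\varsigma_i\sum_FI_F(f_iv_{i,F})\Big]
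    +\sum_FI_F^\Gamma\big(G\,Qv_F+g_N\{v_F\}'\big).
\end{aligned}
\]

\subsection{Consistency and error estimates.}

We measure the error without weights by
\[
\begin{aligned}
  \eta_i(u,w)^2&:=\norm{\nabla(u_i-\bar w_i)}_{\Omega_i}^2
   +\frac h\gamma\norm{\p_n(u_i-\bar w_i)}_\Gamma^2+\gamma\gs{w_i}^2,
   \qquad i=1,2,\\
  \eta_3(u,w)^2&:=\frac\gamma h\norm{\theta^{1/2}[u-\bar w]}_\Gamma^2 .
\end{aligned}
\]
With $\kappa_3:=\kbar$ and $\alpha\in\{0,\frac12,1\}$, set
\[
\begin{gathered}
  \cE_\alpha(u,w)^2:=\sum_{i=1}^3\kappa_i^{2\alpha}\eta_i(u,w)^2,\qquad
  \norme v_\alpha:=\cE_\alpha(0,v),\qquad \eta_i(v):=\eta_i(0,v),\\
  |v|_{{\rm g},\alpha}^2:=\sum_{i=1}^2\kappa_i^{2\alpha}\gs{v_i}^2,\qquad
  \osc_\alpha(f):=\sum_{i=1}^2\kappa_i^{\alpha-1}\osc(f_i).
\end{gathered}
\]
The values $\alpha=0,\frac12,1$ correspond to the gradient, the energy and the
flux. Since $\min(\kappa_1,\kappa_2)\le\kbar\le2\min(\kappa_1,\kappa_2)$,
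\begin{equation}\label{eq:kk}
  \kbar\le2\kappa_i^\alpha\kappa_l^{1-\alpha},\qquad i,l\in\{1,2,3\}.
\end{equation}
The residual \eqref{eq:r} is replaced by
\[
\begin{aligned}
  r(w,v;f,G,g_N):={}&\sum_F\sum_{i=1}^2\varsigma_i
    I_F\big((-\kappa_i\Delta w_{i,F}-f_i)\,\delta_Fv_i\big)\\
   &+\sum_FI_F^\Gamma\big((Rw_F-G)\,Q\delta_Fv
     +([\kappa\p_nw_F]-g_N)\{\delta_Fv\}'\big),
\end{aligned}
\]
and $r_0$ again denotes the residual with zero data.

\begin{lem}[The weighted comparison]\label{lem:icomp}
The identities \eqref{eq:compA} and \eqref{eq:cons} hold for the interface
forms, with this residual and with $j_h=\sum_i\kappa_ij_h^i$. For all
$u,z\in\cH^\Gamma$ and $f_i\in L^d(\Omega)$,
\[
\begin{aligned}
  |A^\Gamma(u-\bar w,z-\bar v)|&\lesssim\cE_\alpha(u,w)\,\cE_{1-\alpha}(z,v),\\
  |q(w,v)|&\lesssim\gamma|w|_{{\rm g},\alpha}|v|_{{\rm g},1-\alpha},\\
  |r(w,v;f,Ru,[\kappa\p_nu])|&\lesssim\Big(\cE_\alpha(u,w)+\osc_\alpha(f)\\
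   &\qquad+h\sum_i\kappa_i^{\alpha-1}\norm{f_i+\kappa_i\Delta u_i}_{\Omega_i}
   \Big)\gamma^{1/2}|v|_{{\rm g},1-\alpha}.
\end{aligned}
\]
The constants do not depend on $\gamma$ or $\gamma_g$.
\end{lem}

\begin{proof}
Lemma \ref{lem:ext} and \eqref{eq:compa} hold in each phase, with
$D_F\subset\Omega_i$ and with $\varsigma_i\cG$ in place of $\cG$. We multiply
by $\kappa_i$ and add. By \eqref{eq:jump}, the boundary integrands of the two
forms $\cG$ add up to
$\lambda(w_F)[\delta_Fv]+[\kappa\p_nw_F]\{\delta_Fv\}'$. Expanding $b_h$ by
\eqref{eq:alg} adds $b(w_F,\delta_Fv)$, which turns the first product into
$Rw_F\,Q\delta_Fv$. The two identities now follow as in Lemma \ref{lem:comp}.

The volume and side terms involve one phase at a time. They are the terms
estimated in Lemmas \ref{lem:comp} and \ref{lem:res}, with source
$f_i/\kappa_i$, multiplied by $\kappa_i=\kappa_i^\alpha\kappa_i^{1-\alpha}$.
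For the terms containing $b$, $R$ or $Q$, we use \eqref{eq:point} and
\[
  Y(v)\le\kbar^{1/2}\Big((\theta\gamma/h)^{1/2}|[v]|
   +(h/\gamma)^{1/2}(|\p_nv_1|+|\p_nv_2|)\Big).
\]
The same bound, with $\theta$ replaced by one, holds for $\rho^{-1/2}|Qv|$.
Thus \eqref{eq:d2} holds with $\kbar^{1/2}(\epsilon_F(v_1)+\epsilon_F(v_2))$
in place of $\epsilon_F(v)$. Each of these terms is consequently bounded by
$\kbar$ times a product of unweighted quantities, and \eqref{eq:kk}
distributes the weight. In the flux-jump term, $\p_n(w_{i,F}-u_i)$ is paired
with $\delta_Fv_l$ through a coefficient of modulus
$\kappa_i\kappa_l/(\kappa_1+\kappa_2)$. This is at most $\kappa_i$ if $i=l$,
and it equals $\kbar/2$ otherwise. We conclude by \eqref{eq:mult},
\eqref{eq:d1} and \eqref{eq:kk}.
\end{proof}

\begin{thm}[Stability]\label{thm:istab}
There are $\gamma_0$ and $\gamma_1$, independent of $h$, $\beta$, $\kappa_1$
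and $\kappa_2$, such that $A_h^\Gamma(v,v)\ge\frac14\norme v_{1/2}^2$ for
$\gamma\ge\gamma_0$ and $\gamma_g\ge\gamma_1\gamma$. For fixed such
parameters,
\begin{equation}\label{eq:infsup}
  \norme w_\alpha\lesssim\sup_{v\in V_h}
   \frac{A_h^\Gamma(w,v)}{\norme v_{1-\alpha}},
  \qquad w\in V_h,\quad\alpha\in\{0,\tfrac12,1\}.
\end{equation}
\end{thm}

\begin{proof}
We have $\rho^{-1}\lambda(v)^2\le(h/\gamma)\sum_i\kappa_i(\p_nv_i)^2$. With
this bound and Lemma \ref{lem:icomp} for $\alpha=\frac12$, the proof of
Theorem \ref{thm:stab} gives coercivity. This also proves \eqref{eq:infsup}
for $\alpha=\frac12$.

By \eqref{eq:mass}, \eqref{eq:grad} and the inverse inequality,
\[
  |\cG(w_i,v_i)|\lesssim
  \big(\norm{\nabla\bar w_i}_{\Omega_i}+\gs{w_i}\big)\gs{v_i}.
\]
After increasing $\gamma_1$ if necessary, we obtain from \eqref{eq:compa} and
\eqref{eq:ext} the first two of the bounds
\begin{equation}\label{eq:phase}
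\begin{gathered}
  \eta_i(w)^2\lesssim\hat a_h^i(w_i,w_i),\qquad
  |\hat a_h^i(w_i,v_i)|\lesssim\eta_i(w)\eta_i(v),\\
  |b_h(w,v)|\lesssim\kbar\,\norme w_0\norme v_0 .
\end{gathered}
\end{equation}
The third follows from \eqref{eq:alg}, \eqref{eq:cover0}, \eqref{eq:mult} and
the bound on $Y$ in the preceding proof.

Let $\alpha=1$, and let $\Sigma$ be the supremum in \eqref{eq:infsup}. Since
$\kbar\norme w_0^2\le2\norme w_{1/2}^2\lesssim\Sigma\norme w_0$, we have
$\kbar\norme w_0\lesssim\Sigma$. Let $i$ be the phase with the larger
coefficient and $l$ the other phase. As $\kappa_l\le\kbar$, it remains to
bound $\kappa_i\eta_i(w)$.

Following \cite{BGSS18}, we extend from phase $i$. Put $v_i:=w_i$ if $i=2$. If
$i=1$, let $v_1$ be $w_1$ minus the mean of $\bar w_1$ over $\Omega_1$.
Poincar\'e's inequality on the fixed domain $\Omega_i$ and the Sobolev
extension theorem give $W\in H_0^1(\Omega)$ with $W=\bar v_i$ on $\Omega_i$
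and $\norm{\nabla W}_\Omega\lesssim\eta_i(w)$. Let $v_l$ be the Scott--Zhang
interpolant \cite{SZ90} of $W$, restricted to the active mesh of phase $l$.
Let $B_F^*$ be a ball of radius $Ch$ containing $B_F$, the patch $\omega_F$ of
phase $l$ and its neighbouring elements. If $\pi$ is the mean of $W$ on
$B_F^*$, then
\[
  h^{-1}\norm{v_l-\pi}_{\omega_F}+h^{-1/2}\norm{W-\pi}_{\Gamma_F}
  \lesssim\norm{\nabla W}_{B_F^*}.
\]
Together with \eqref{eq:local} and the $H^1$ stability of the interpolant,
this gives
\[
  \eta_l(v)+h^{-1/2}\norm{W-\bar v_l}_\Gamma\lesssim\norm{\nabla W}_\Omega .
\]
Hence $\norme v_0\lesssim\eta_i(w)$. Since $\hat a_h^i$ annihilates constants,
\eqref{eq:phase} yields
\[
\begin{aligned}
  \kappa_i\eta_i(w)^2\lesssim\kappa_i\hat a_h^i(w_i,v_i)
  &=A_h^\Gamma(w,v)-\kappa_l\hat a_h^l(w_l,v_l)-b_h(w,v)\\
  &\lesssim\big(\Sigma+\kbar\norme w_0\big)\norme v_0\lesssim\Sigma\,\eta_i(w).
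\end{aligned}
\]
This proves the case $\alpha=1$. The case $\alpha=0$ is its transpose, because
$A_h^\Gamma$ is symmetric and $V_h$ is finite dimensional.
\end{proof}

\begin{thm}[Error estimates]\label{thm:ierr}
Fix the parameters as in Theorem \ref{thm:istab}. Let $u$ solve
\eqref{eq:imodel}, with $u_i\in H^{1+k}(\Omega_i)$ and $\frac12<k\le p$. Then
the discrete solution exists and is unique, and for
$\alpha\in\{0,\frac12,1\}$,
\begin{equation}\label{eq:ierr}
\begin{aligned}
  \sum_{i=1}^2\kappa_i^\alpha\norm{\nabla(u_i-\bar u_{h,i})}_{\Omega_i}
  &\lesssim\cE_\alpha(u,u_h)\\
  &\lesssim h^k\sum_{i=1}^2\kappa_i^\alpha\norm{\nabla u_i}_{H^k(\Omega_i)}
   +\osc_\alpha(f).
\end{aligned}
\end{equation}
Suppose also that, for some $\frac12<k^*\le1$ and every $\phi\in L^2(\Omega)$,
the solution $z$ with source $\phi$ and zero interface data satisfies
$\sum_i\kappa_i\norm{\nabla z_i}_{H^{k^*}(\Omega_i)}
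\le C_{\rm reg}\norm\phi_\Omega$. Then
\[
  \sum_{i=1}^2\norm{u_i-\bar u_{h,i}}_{\Omega_i}
  \lesssim(1+C_{\rm reg})\,h^{k^*}\big(\cE_0(u,u_h)+\osc_0(f)\big).
\]
The implied constants are independent of $h$, $\beta$, $\kappa_1$ and
$\kappa_2$.
\end{thm}

\begin{proof}
Solvability follows from coercivity as in Theorem \ref{thm:stab}. By Lemma
\ref{lem:icomp},
\[
  |A_h^\Gamma(w-u_h,v)|\lesssim
  \big(\cE_\alpha(u,w)+\osc_\alpha(f)\big)\norme v_{1-\alpha},
\]
so \eqref{eq:infsup} gives
$\cE_\alpha(u,u_h)\lesssim\cE_\alpha(u,w)+\osc_\alpha(f)$. We choose $w_i$ as
in the proof of \eqref{eq:approx}. That proof bounds $\eta_i(u,w)$ and
$h^{-1/2}\norm{u_i-\bar w_i}_\Gamma$ by
$Ch^k\norm{\nabla u_i}_{H^k(\Omega_i)}$. Since $\kbar\le2\kappa_i$, this
proves \eqref{eq:ierr}.

For the $L^2$ estimate, take $\phi=u_i-\bar u_{h,i}$ on $\Omega_i$, and let
$z_h$ be the interpolant of $z$. The identity \eqref{eq:dual} holds for the
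interface forms. We apply Lemma \ref{lem:icomp} with $\alpha=0$ to its first
three terms, and with $\alpha=1$ and zero source to the last. The sum is
bounded by
\[
  C\big(\cE_0(u,u_h)+\osc_0(f)\big)\big(\cE_1(z,z_h)+h\norm\phi_\Omega\big),
\]
and $\cE_1(z,z_h)\lesssim C_{\rm reg}h^{k^*}\norm\phi_\Omega$.
\end{proof}

For $\alpha=1$, \eqref{eq:ierr} is a flux estimate of the type proved in
\cite{BGSS18} for linear elements, perfect bonding and exact integration on
cut cells. Here it holds at every order without cut cells, and it remains
uniform as $\beta\to0$.

\section{The fully discrete method.}\label{sec:quad}

We finally replace the integrals \eqref{eq:I} by standard rules on the flat
faces and edges. The integrals over $\Omh$ and $\omega_F$ are ordinary finite
element integrals, which we keep exact.

\begin{asm}[Piecewise smooth data]\label{asm:smooth}
Let $m\ge1$ be an integer. The boundary $\Gamma$ is a curved polyhedron of
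class $C^{m+1}$, or a $C^{m+1}$ surface regarded as one patch. The map $p_h$
sends each face into one patch, and $\norm{p_h}_{W^{m+1,\infty}(F)}\lesssim1$.
On each patch $\beta$ is constant and the boundary data are in
$W^{m,\infty}$. The source is in $W^{m,\infty}(U)$. We denote these norms of
the data by $\norm\cdot_m$.
\end{asm}

Proposition \ref{pro:map} provides such a map, and so does the closest point
map of a $C^{m+2}$ surface. On each face, the normal, the coefficient and the
data are taken from its patch.

We use product rules with non-negative weights that are exact for degree
$2p+m+2$ in $x$ and in $t$. At the quadrature points we allow errors
$O(h^{m+1})$ in $p_h$, errors $O(h^m)$ in its tangential derivatives and in
$\V n^*$, and errors $O(h^m\norm g_m)$ in each datum $g\circ p_h$. On mesh
faces, all these functions may thus be replaced by their Lagrange interpolants
of degree $m$. The only geometric input is then one boundary point and one
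normal for each Lagrange node of each face. Tildes denote the resulting forms
and solution.

Quadrature perturbs the total load, so a Poincar\'e constant now enters. Let
$\Lambda$ satisfy $\norm{\bar v}_\Omega\le\Lambda\norme v$ on $V_h$. In the
pure Neumann case we restrict $V_h$ to functions with zero mean on $\Omh$.

\begin{thm}[Quadrature]\label{thm:quad}
Under the hypotheses of Theorem \ref{thm:stab} and Assumption
\ref{asm:smooth}, the form $\tilde A_h$ is symmetric and
\begin{equation}\label{eq:qA}
  |(A_h-\tilde A_h)(w,v)|\lesssim h^m\norme w\,\norme v .
\end{equation}
It is therefore coercive for $h\le h_0$, uniformly in $c$ and $\beta$.
Moreover,
\begin{equation}\label{eq:qerr}
  \norme{u_h-\tilde u_h}\lesssim h^mD,\qquad
  D:=(1+\Lambda)\big(\norm f_m+\norm{g_N}_m\big)+h^{-1/2}\norm{g_D}_m .
\end{equation}
\end{thm}

\begin{proof}
We say that a function $\varphi$ on $F\times[0,1]$ has type $(\ell,K)$ if
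\[
  \varphi=\sum_{i=0}^mh^i\varphi_i,\qquad|\varphi_i|\lesssim K,
\]
where, for $i<m$, $\varphi_i$ is a polynomial of degree at most $\ell+i$ in
$x$ and in $t$. A product of functions of types $(\ell,K)$ and $(\ell',K')$
has type $(\ell+\ell',KK')$.

Fix $x_F\in F$. By Taylor's theorem, $(X-x_F)/h$, $\V\varrho_h/h$ and the
tangential derivatives of $X$ have type $(1,1)$. Hence $\V N$, $J/h$ and
$\V S/h$ have type $(3,1)$. The functions $\V n^*$, $g\circ p_h$ and
$f\circ X$ have types $(0,1)$, $(0,\norm g_m)$ and $(0,\norm f_m)$. Expanding
$P\in\mP_p$ in powers of $(y-x_F)/h$ shows that $P\circ X$ has type
$(p,\norm P_\infty)$, where the supremum is over $B_F$.

Every integrand of the signed integrals in \eqref{eq:Ah} and \eqref{eq:Lh} is
therefore a sum of terms of type $(2p+3,K)$, where $K$ is the product of the
bounds for the factors. The rule integrates $\varphi_0,\dots,\varphi_{m-1}$
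exactly, and the permitted errors change the integrand by $O(h^mK)$. The error
in each term is thus $O(h^mK|F|)$ on a face and $O(h^mK|e|)$ on an edge.

Let $\theta_F$ be the value of $\theta$ on the patch of $F$, and put
\[
  K_F(v)^2:=h^d\norm{\nabla v_F}_\infty^2
   +(ch^d+\theta_Fh^{d-2})\norm{v_F}_\infty^2
   +h^{d-2}\sum_{e\subset F}\norm{v_F-v_e}_\infty^2 .
\]
The preceding bounds give
$|(A_h-\tilde A_h)(w,v)|\lesssim h^m\sum_FK_F(w)K_F(v)$. The patch of $F$
meets $B_F$ in a set $\Gamma_F'$ of measure comparable to $h^{d-1}$, so
\begin{equation}\label{eq:sup}
  h^{d-1}\norm{v_F}_\infty^2\lesssim\norm{\bar v}_{\Gamma_F'}^2
   +h\big(\epsilon_F(v)^2+h^d\norm{\nabla v_F}_\infty^2\big).
\end{equation}
By \eqref{eq:equiv} and \eqref{eq:d1}, we also have
\[
  ch^d\norm{v_F}_\infty^2\lesssim c\norm{\bar v}_{D_F}^2+\epsilon_F(v)^2,
  \qquad
  h^{d-2}\norm{v_F-v_e}_\infty^2\lesssim\sum_{F'\supset e}\epsilon_{F'}(v)^2 .
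\]
With \eqref{eq:grad}, these estimates give $\sum_FK_F(v)^2\lesssim\norme v^2$
and prove \eqref{eq:qA}.

For the load we use $\rho s\le1$ and $\theta\le\theta^{1/2}$ to obtain
\[
  |(L_h-\tilde L_h)(v)|\lesssim h^m\sum_F\Big[
   \big(\norm f_m+\norm{g_N}_m\big)h^{d-1}\norm{v_F}_\infty
   +\norm{g_D}_mh^{d/2-1}K_F(v)\Big].
\]
There are $O(h^{1-d})$ faces, and the trace inequality on $\Omega$ gives
$\norm{\bar v}_\Gamma\lesssim(1+\Lambda)\norme v$. By the Cauchy--Schwarz
inequality and \eqref{eq:sup}, the sum is bounded by $CD\norme v$. The same
sum bounds the signed integrals in $L_h(v)$. Together with \eqref{eq:ext},
this gives $|L_h(v)|\lesssim D\norme v$, and hence $\norme{u_h}\lesssim D$.
Finally,
\[
  \tilde A_h(\tilde u_h-u_h,v)=(\tilde L_h-L_h)(v)+(A_h-\tilde A_h)(u_h,v),
\]
and coercivity proves \eqref{eq:qerr}.
\end{proof}

For bounded $\Lambda$, the choice $m=p+1$ preserves the energy order, $m=p+2$
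the $L^2$ order, and $m=2p+1$ the order for functionals. If $g_D=0$, each of
these values can be lowered by one.

\begin{rem}[Quadrature for the interface problem]
The same face-by-face estimates, with the weights distributed by
\eqref{eq:kk}, give
\[
  |(A_h^\Gamma-\tilde A_h^\Gamma)(w,v)|
  \lesssim h^m\norme w_\alpha\norme v_{1-\alpha}.
\]
Thus \eqref{eq:infsup} persists for $h\le h_0$, uniformly in $\beta$ and in
the contrast. The bound \eqref{eq:qerr} then holds in $\norme\cdot_1$, with
\[
  D=(1+\Lambda)\big(\norm{f_1}_m+\norm{f_2}_m+\norm{g_N}_m
   +\norm{g_\Gamma}_m\big)+\kbar h^{-1/2}\norm{g_D}_m ,
\]
where $\Lambda$ is the constant in
$\norm{\bar v_1}_{\Omega_1}\le\Lambda\norme v_0$.
\end{rem}

\section{Conclusions.}

Conditions on the flux can be imposed at any order on a surrogate boundary
made of mesh faces, with a symmetric coercive form and with the convergence
orders of a fitted method. The geometry enters through a continuous, facewise
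Lipschitz map that moves points by $O(h)$. Because the integrals are signed,
this map need not be injective. The same analysis therefore covers three
dimensions, edges and corners, and both sides of an interface, where it is
uniform in the contrast and the bonding stiffness.

These results concern the form \eqref{eq:Ah}, and not the trial-side
corrections of \cite{MS18,BHL26}. The error estimates assume a quasi-uniform
mesh and a normal flux in $L^2(\Gamma)$, which may fail where Dirichlet and
Neumann conditions meet. The penalty thresholds depend on $p$ and $M$ through
polynomial extrapolation, and we have not optimised the patch size or the
quadrature degree. We report no computations, so practical values of these
parameters remain to be determined.

\end{document}
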